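\documentclass[aps,prd,onecolumn,eqsecnum,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The distribution of linewidths in a viscoelastic sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quality factors of the spheroidal modes of a viscoelastic sphere scatter irregularly about the smooth trend of the toroidal ones. We find the law of this scatter in the high frequency limit, with no expansion in the friction parameters. The decay rates have an explicit distribution, which depends only on Poisson's ratio and on the decay rates of plane shear and pressure waves. If Poisson's ratio exceeds $0.263\ldots$, the distribution splits into two bands when those two rates differ by more than a critical amount, and only Rayleigh surface modes can remain in the gap. Below that ratio it never splits. The critical difference is obtained in closed form for Poisson ratios of $0.3$ or more. We also find the distribution predicted by first order theory, which has no gap. The results are applied to the Kelvin--Voigt, Maxwell, Standard Linear and generalised models.
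\end{abstract}

\keywords{Spherical GW detector, viscoelasticity, linewidth, mode conversion}

\maketitle

\section{Introduction}

A solid sphere used as a Gravitational Wave (GW) antenna has a rich spectrum of resonances, and their widths carry information on the internal friction of its material. The same is true of planets and of nanoparticles. A mode of complex frequency $\omega=\Omega-i\Gamma$ oscillates as
\begin{equation}
e^{-\Gamma t}\sin\Omega t\ ,\qquad Q\equiv\Omega/\Gamma ,
\end{equation}
and the problem is to say how the decay rate $\Gamma$, or the quality factor $Q$, varies over the spectrum.

Lobo and Ortega \cite{LO} calculated $Q$ to first order in the friction for several constituent equations. For toroidal modes they obtained a smooth function of frequency. For spheroidal modes of the simpler models they obtained the same function divided by a factor $f$, which they evaluated for twenty modes and found to fluctuate. The calculation was compared with measurements in \cite{CFF}. The most complete treatment we know is that of Wenin and Windisch \cite{WW}, for the Kelvin--Voigt solid. They give first order rates, compute complex roots numerically, and relate the fluctuations at fixed multipole index to the primarily longitudinal and primarily transverse modes of \cite{SM}. Radial modes of an extended Burgers solid are analysed in \cite{DLN}. In seismology, first order rates and the ray description of high overtones are standard \cite{DT}, and anelastic coupling between modes has been studied numerically \cite{ADW}. None of these works determines the law which the fluctuations obey.

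In this paper we determine that law for the whole high frequency spectrum. The waves may lose any fixed fraction of their amplitude in crossing the sphere, so that overtones of one multipole may overlap and perturbation theory need not apply. The main results are the distribution (\ref{law}) and the description of its bands in section \ref{s:bands}.

Several of our tools are borrowed. The leading order form of the eigenvalue equation is familiar from ray theory \cite{DT,ST}. Counting zeros through the mean of a logarithm is the method of Jessen and Tornehave \cite{JT}. It has been used for the resonance widths of quantum graphs \cite{BG,KS}, and the mean in question is called a Ronkin function \cite{PR}. There is also a general theory of the decay rates of damped waves \cite{Sj,HS,Kl}, but it concerns a single wave speed. Here there are two, and the effects we describe come from the conversion of one kind of wave into the other at the surface.

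Section \ref{s:gen} sets out the equations, and section \ref{s:loc} reduces them at high frequency. Section \ref{s:law} derives the distribution, section \ref{s:bands} its bands, and section \ref{s:weak} its first order counterpart. Specific models are taken up in section \ref{s:mod}, and conclusions in section \ref{s:con}. Two appendices contain the estimates and the algebra.

\section{The general equations}\label{s:gen}

We consider a homogeneous and isotropic sphere of radius $R$ and density $\rho$, with a free surface. For a time dependence $e^{-i\omega t}$, a linear constituent equation becomes Hooke's law with complex Lam\'e coefficients $\tilde\lambda(\omega)$ and $\tilde\mu(\omega)$. The material then enters only through the dimensionless wave numbers of shear (S) and pressure (P) waves,
\begin{equation}
x=\omega R\sqrt{\rho/\tilde\mu}\ ,\qquad
y=\omega R\sqrt{\rho/(\tilde\lambda+2\tilde\mu)} .
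\end{equation}
Let $l$ be the multipole index, $L=l(l+1)$, and $\psi(z)=zj_l(z)$, so that
\begin{equation}
\psi''+(1-L/z^2)\,\psi=0 . \label{ode}
\end{equation}
We take the eigenvalue equations \cite{Lamb} from Appendix B of \cite{LO}, and remove second derivatives by means of (\ref{ode}). For $l\ge1$ the toroidal modes are the roots of
\begin{equation}
x\psi'(x)-2\psi(x)=0 , \label{tor}
\end{equation}
and the spheroidal modes are the zeros of
\begin{align}
D_l(x,y)={}&\left[(L+2-\tfrac12x^2)\psi(y)-2y\psi'(y)\right]
\left[(L-\tfrac12x^2)\psi(x)-x\psi'(x)\right]\nonumber\\
&-L\left[y\psi'(y)-2\psi(y)\right]\left[x\psi'(x)-2\psi(x)\right]. \label{sph}
\end{align}
For $l=0$, $D_l$ is replaced by its first bracket. In sums over modes, a root in $\omega$ is counted $2l+1$ times its order.

Let $v_S$ and $v_P$ be the wave speeds of a frictionless reference solid. We use units in which $R=\rho=v_S=1$, and put $c=v_S/v_P$. Poisson's ratio is $\nu=(1-2c^2)/(2-2c^2)$. We assume that the bulk modulus is positive, i.e., $0<c^2<3/4$, and we exclude the single value $c^2=1/2$, i.e., $\nu=0$.

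We look at frequencies of the order of a large number $\Lambda$. The friction parameters may depend on $\Lambda$, but $c$ is fixed. Our assumption on the constituent equation is that $x$ and $y$ are analytic in $\omega$ and satisfy
\begin{equation}
x=\omega+i\,a_S(\Omega/\Lambda)+o(1)\ ,\qquad
y/c=\omega+i\,a_P(\Omega/\Lambda)+o(1) \label{hyp}
\end{equation}
as $\Lambda\to\infty$, uniformly for $(\Omega/\Lambda,\Gamma)$ in any compact subset of $(0,\infty)\times\mathbb R$. Here $a_S(s)$ and $a_P(s)$ are arbitrary continuous complex functions. The quantities
\begin{equation}
\Gamma_S={\rm Re}\,a_S\ ,\qquad \Gamma_P={\rm Re}\,a_P\ ,\qquad
\Delta=\Gamma_P-\Gamma_S
\end{equation}
are the decay rates of plane waves and their {\it contrast}, in units of $v_S/R$. They are not assumed small. We verify (\ref{hyp}) for the usual models in section \ref{s:mod}.

\section{The eigenvalue equations at high frequency}\label{s:loc}

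By Appendix \ref{aA}, modes in the region (\ref{hyp}) have $l/\Omega$ bounded. Consider therefore any sequence of multipoles $l$ and real frequencies $\Omega_0$ with
\begin{equation}
\Lambda\to\infty\ ,\qquad \Omega_0/\Lambda\to s>0\ ,\qquad
l/\Omega_0\to b\in[0,\infty) . \label{seq}
\end{equation}
When $b<1$, it is the sine of the angle of incidence of the shear wave. Write
\begin{equation}
\omega=\Omega_0+\zeta\ ,\qquad x=\Omega_0+\xi\ ,\qquad y=c\,(\Omega_0+\eta).
\end{equation}
In the limit, (\ref{hyp}) gives
\begin{equation}
\xi=\zeta+ia_S(s),\quad \eta=\zeta+ia_P(s),\qquad
{\rm Im}\,\xi=\Gamma_S-\Gamma,\quad {\rm Im}\,\eta=\Gamma_P-\Gamma . \label{line}
\end{equation}

Normalise $\psi(x)$, as a function of $\xi$, so that its value and derivative at $\xi=0$ form a unit vector. Do the same for $\psi(y)$ as a function of $\eta$. Along a subsequence both vectors converge. By (\ref{ode}), the functions then converge, uniformly on compact sets of the complex plane, to nonzero real solutions of
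\begin{equation}
f_S''+(1-b^2)f_S=0\ ,\qquad f_P''+(c^2-b^2)f_P=0 . \label{lim}
\end{equation}
When $b<1$ and $b<c$, respectively, we have up to constant factors
\begin{align}
f_S&=\cos A, & A&=\tau_S\,\xi+A_0, & \tau_S&=\sqrt{1-b^2},\nonumber\\
f_P&=\cos B, & B&=\tau_P\,\eta+B_0, & \tau_P&=\sqrt{c^2-b^2}.
\end{align}
The phases $A_0$ and $B_0$ are real, and we shall not need their values. When $b>1$ and $b>c$, respectively, $f_S$ and $f_P$ are growing exponentials (Appendix \ref{aA}).

\subsection{Toroidal modes}

The relevant roots $x$ of (\ref{tor}) are real and simple, and an interval shorter than $\pi$ contains at most two of them (Appendix \ref{aA}). Hence $\Gamma\to\Gamma_S$ for all toroidal modes. For $b\ne1$ the limit of (\ref{tor}) is $f_S'(\xi)=0$. Its roots have spacing $\pi/\tau_S$ if $b<1$, and there are none if $b>1$.

\subsection{Spheroidal modes}

With the above normalisation and $l\ge1$, $4D_l/\Omega_0^4$ converges locally uniformly in $(\xi,\eta)$ to
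\begin{equation}
{\cal D}=g_1f_S(\xi)f_P(\eta)-4b^2f_S'(\xi)f_P'(\eta)\ ,\qquad g_1=(1-2b^2)^2 .
\end{equation}
For $l=0$ the limiting equation is $f_P(\eta)=0$, which gives $\Gamma=\Gamma_P$. For $l\ge1$ there are four cases.

(i) $0\le b<c$. Both waves propagate. Define
\begin{equation}
g_2=4b^2\tau_S\tau_P\ ,\qquad r=\frac{g_1-g_2}{g_1+g_2}\ ,\qquad
k=\frac{1-|r|}{1+|r|}=\min\left(\frac{g_2}{g_1},\frac{g_1}{g_2}\right). \label{rk}
\end{equation}
Up to a sign, $r$ is the amplitude for reflection without conversion at a free plane. With $z=e^{2iA}$ and $w=e^{2iB}$,
\begin{gather}
{\cal D}=g_1\cos A\cos B-g_2\sin A\sin B
=\tfrac14(g_1+g_2)\,e^{-i(A+B)}\,{\cal P}(z,w), \label{mixed}\\
{\cal P}(z,w)=1+r(z+w)+zw .
\end{gather}
By (\ref{line}), $|z|=e^X$ and $|w|=e^Y$, where
\begin{equation}
X=2\tau_S(\Gamma-\Gamma_S)\ ,\qquad Y=2\tau_P(\Gamma-\Gamma_P). \label{XY}
\end{equation}
We have $0<|r|<1$ for all but finitely many $b$. If $|r|=1$, as happens at $b=0$, then ${\cal P}$ factorises and every zero has $\Gamma=\Gamma_S$ or $\Gamma=\Gamma_P$.

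(ii) $b=c$. Now $f_P$ is a real affine function. If it is constant, the zeros are those of $\cos A$ and have $\Gamma=\Gamma_S$. Otherwise they satisfy, for some real $\eta_0$,
\begin{equation}
\eta-\eta_0=-k_c\tan A\ ,\qquad
k_c=\frac{4c^2\sqrt{1-c^2}}{(1-2c^2)^2}=\lim_{b\to c}\frac{k}{\tau_P} . \label{graz}
\end{equation}

(iii) $c<b\le1$. With $\vartheta=\sqrt{b^2-c^2}$ we have
${\cal D}=e^{\vartheta\eta}\,[g_1f_S-4b^2\vartheta f_S']$.
The bracket is a real solution of the first equation (\ref{lim}). It is nonzero, because $f_S$ is sinusoidal for $b<1$, while for $b=1$ it is affine and $g_1=1$. Its zeros are thus simple and have $\Gamma=\Gamma_S$. For $b<1$ their spacing is $\pi/\tau_S$.

(iv) $b>1$. Both waves are evanescent, and a different normalisation is needed. Appendix \ref{aA} shows that the limit is a nonzero constant, except possibly at one value $b_R>1$. There it may have a single zero, whose decay rate is that of a Rayleigh surface wave, $\Gamma_R$ of equation (\ref{GR}).

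In none of these cases does the limit vanish identically on the line (\ref{line}). By Hurwitz's theorem, the true roots therefore converge, with multiplicity, to the zeros of the limit. It follows that {\it the number of roots of one multipole in a rectangle of fixed size within the region (\ref{hyp}) is bounded, uniformly in $l$ and in large $\Lambda$}. Indeed, a sequence violating this bound would have a subsequence of the kind just analysed.

\section{Distribution of the decay rates}\label{s:law}

\subsection{A single angle of incidence}\label{s:one}

Fix $s$, and fix $b<c$ with $0<|r|<1$. Let $F(\Gamma)$ and $\chi(t)\ge0$ be smooth and of compact support, with $\int\chi=1$. The sum over the zeros of (\ref{mixed}),
\begin{equation}
Z(A_0,B_0)=\sum\chi({\rm Re}\,\zeta)F(\Gamma)
=\frac1{2\pi}\int\log|{\cal P}|\;\nabla^2(\chi F)\,d^2\zeta , \label{Z}
\end{equation}
is a continuous function of the phases modulo $\pi$, again by Hurwitz's theorem. Let ${\cal M}(X,Y)$ be the mean of $\log|{\cal P}|$ over $|z|=e^X$, $|w|=e^Y$. It does not depend on ${\rm Re}\,\zeta$, so averaging (\ref{Z}) over the phases gives
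\begin{equation}
\langle Z\rangle=\frac1{2\pi}\int{\cal M}(X,Y)\,F''(\Gamma)\,d\Gamma . \label{Zav}
\end{equation}
Since ${\cal P}=(r+w)z+(1+rw)$, Jensen's formula in $z$ yields
\begin{equation}
{\cal M}=\int_0^{2\pi}\max\left\{X+\log|r+w|,\ \log|1+rw|\right\}\frac{d\phi}{2\pi}\ ,
\qquad w=e^{Y+i\phi}. \label{M}
\end{equation}
This is locally bounded, and $\log|{\cal P}|$ is locally bounded above, which justifies the exchange of integrals in (\ref{Zav}). Next,
\begin{gather}
e^{2X}|r+w|^2-|1+rw|^2=2e^{X+Y}H , \nonumber\\
H=\sinh(X+Y)+r^2\sinh(X-Y)+2r\sinh X\cos\phi . \label{H}
\end{gather}
Thus $\partial{\cal M}/\partial X$ is the fraction of angles $\phi$ for which $H>0$, namely
\begin{equation}
W(X,Y)=\frac12+\frac1\pi\arcsin
\frac{\sinh(X+Y)+r^2\sinh(X-Y)}{2\,|r\sinh X|} . \label{W}
\end{equation}
The arcsine is understood to be $\pm\pi/2$ when its argument lies beyond $\pm1$. By symmetry, $\partial{\cal M}/\partial Y=W(Y,X)$. Numerator and denominator in (\ref{W}) vanish together only at $X=Y=0$, so both derivatives are continuous elsewhere. Integrating (\ref{Zav}) by parts, we find
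\begin{equation}
\langle Z\rangle=\frac1\pi\int F\,dn_b\ ,\qquad
n_b(\Gamma)=\tau_S\,W(X,Y)+\tau_P\,W(Y,X). \label{nb}
\end{equation}

A real translation of $\zeta$ moves the phases with velocity $(\tau_S,\tau_P)$. Replacing $\chi$ by
\begin{equation}
\chi_T(t)=\frac1T\int_0^T\chi(t-t')\,dt'
\end{equation}
therefore replaces $Z$ by its average $Z_T$ along this motion. The ratio $\tau_P/\tau_S$ decreases strictly with $b$, so it is irrational for all but countably many $b$. For those $b$, the Kronecker--Weyl theorem gives $Z_T\to\langle Z\rangle$ as $T\to\infty$, {\it uniformly in the initial phases}.

\subsection{The sum over the spectrum}\label{s:sum}

Let $G(s)$ be smooth, with compact support in $(0,\infty)$. Put
\begin{equation}
S_l(\Omega_0)=\sum\chi_T(\Omega-\Omega_0)\,F(\Gamma),
\end{equation}
where the sum is over the roots of both families in the multipole $l$. By the last paragraph of section \ref{s:loc}, the modes which contribute below number $O(\Lambda^3)$. Also, for each $T$ and all large $\Lambda$, $|S_l|$ is bounded by a constant independent of $T$. On the support of $\chi_T$ we have $G(\Omega/\Lambda)=G(\Omega_0/\Lambda)+O(1/\Lambda)$. Using $2l+1=\int_l^{l+1}2t\,dt$, we obtain at fixed $T$
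\begin{equation}
\frac1{\Lambda^3}\sum_{\rm modes}G(\Omega/\Lambda)F(\Gamma)
=\int s^2G(s)\,ds\int 2b\;S_{\lfloor b\Lambda s\rfloor}(\Lambda s)\,db+O(1/\Lambda), \label{sum}
\end{equation}
where $b$ runs over a bounded interval. Define
\begin{equation}
\pi\bar S(s,b)=\begin{cases}
\tau_SF(\Gamma_S)+\int F\,dn_b\ , & 0<b<c,\\
2\tau_SF(\Gamma_S)\ , & c<b<1,\\
0\ , & b>1 .
\end{cases}
\end{equation}
Along any sequence $\Lambda\to\infty$, let
\[
\epsilon_T(s,b)=\limsup\left|S_{\lfloor b\Lambda s\rfloor}(\Lambda s)-\bar S(s,b)\right| .
\]
By section \ref{s:loc}, every limit point of $S_{\lfloor b\Lambda s\rfloor}(\Lambda s)$ is the corresponding sum over the zeros of the limiting equations, for some phases. For almost every $b$ these zeros are either arithmetic progressions of step $\pi/\tau_S$ on the line $\Gamma=\Gamma_S$, or the zeros treated in section \ref{s:one}. Hence $\epsilon_T\to0$ as $T\to\infty$, for almost every $b$.

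By Fatou's lemma, the error made in replacing $S$ by $\bar S$ in (\ref{sum}) has upper limit at most $\iint2bs^2|G|\,\epsilon_T\,db\,ds$. This tends to zero as $T\to\infty$, by dominated convergence. Finally, we use $3\int_a^1b\,\tau_S\,db=(1-a^2)^{3/2}$, and approximate a general test function uniformly by sums of products $GF$.

We have thus established the following. {\it Under assumption (\ref{hyp}), for every continuous $\Phi$ of compact support in $(0,\infty)\times\mathbb R$,}
\begin{equation}
\lim_{\Lambda\to\infty}\frac1{\Lambda^3}\sum_{\rm modes}\Phi(\Omega/\Lambda,\Gamma)
=\frac2{3\pi}\int_0^\infty s^2\,ds\int\Phi(s,\Gamma)\,d{\cal N}(\Gamma), \label{main}
\end{equation}
{\it where, with $\Gamma_S$ and $\Gamma_P$ evaluated at $s$ and $\theta$ the step function,}
\begin{equation}
{\cal N}(\Gamma)=\left[1+(1-c^2)^{3/2}\right]\theta(\Gamma-\Gamma_S)
+3\int_0^c\left[\tau_S\,W(X,Y)+\tau_P\,W(Y,X)\right]b\,db . \label{law}
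\end{equation}

The total mass of $d{\cal N}$ is $2+c^3$, in agreement with Weyl's law for an elastic body. The toroidal modes account for the $1$ in the first bracket. If $\Delta\ne0$ the integral is continuous in $\Gamma$. The fraction of spheroidal modes which follow the toroidal trend is then exactly $(1-c^2)^{3/2}/(1+c^3)$. For $\nu=1/3$, the value used in \cite{LO}, this is $1/\sqrt3$.

By (\ref{M}) and Appendix \ref{aB}, ${\cal M}=0$ when $X,Y<0$, and ${\cal M}=X+Y$ when $X,Y>0$. Since $2n_b=d{\cal M}/d\Gamma$, this implies $\int\Gamma\,dn_b=\tau_S\Gamma_S+\tau_P\Gamma_P$. The mean decay rate is therefore
\begin{equation}
\bar\Gamma=\frac{2\Gamma_S+c^3\Gamma_P}{2+c^3}
\end{equation}
at every contrast. The weights are those of equipartition in a diffuse field \cite{We}.

\section{Bands and gaps}\label{s:bands}

Throughout this section $s$ is fixed and $\Delta\neq0$. Let $I$ be the closed interval with ends $\Gamma_S$ and $\Gamma_P$. For $\Gamma$ in its interior put
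\begin{equation}
d_S=|\Gamma-\Gamma_S|,\quad d_P=|\Gamma-\Gamma_P|,\qquad
T_S=\tanh(\tau_Sd_S),\quad T_P=\tanh(\tau_Pd_P).
\end{equation}
For $|r|<1$, ${\cal P}$ has a zero with the moduli (\ref{XY}) if and only if $H$ vanishes for some $\phi$. Appendix \ref{aB} shows that there is no such zero if $\Gamma\notin I$ or if $T_ST_P>k$, and that there is one if
\begin{equation}
T_ST_P<k\ ,\qquad kT_S<T_P\ ,\qquad kT_P<T_S . \label{three}
\end{equation}

\subsection{The support of the distribution}

Let $J$ be the set of $\Gamma$ in the interior of $I$ for which
\begin{equation}
\tanh(\tau_Sd_S)\,\tanh(\tau_Pd_P)\ge k(b)\qquad\mbox{for all }0<b<c. \label{gap}
\end{equation}
The logarithm of the left side is strictly concave in $\Gamma$, and tends to $-\infty$ at the ends of $I$. So $J$ is a closed interval, possibly empty, and the inequality is strict in its interior $J^\circ$. Consequently $d{\cal N}$ has no mass in $J^\circ$ or outside $I$.

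Now let $\Gamma$ be interior to $I$ and not in $J$. Then $T_ST_P<k$ for some $b$, whereas $T_ST_P>k$ for small $b$, because $k\to0$ as $b\to0$. The open set of $b$ where $T_ST_P<k$ thus has a boundary point in $(0,c)$. At that point $k=T_ST_P$, so the last two inequalities (\ref{three}) hold there. All three therefore hold on an interval of values of $b$. For these $b$, and any $F\ge0$ with $F(\Gamma)>0$, the continuous function $Z$ is positive for some phases, so $\langle Z\rangle>0$. Hence {\it the support of $d{\cal N}$ is}
\begin{equation}
\Sigma=I\setminus J^\circ ,
\end{equation}
{\it which consists of one band or of two.}

\subsection{Individual modes}

A distribution says nothing about sparse sets of modes, so we check separately that the gap is empty. Take any sequence of modes with $\Omega/\Lambda\to s$ whose decay rates tend to a limit $\Gamma$. Choose $\Omega_0=\Omega$ in (\ref{seq}), and pass to a subsequence. Toroidal modes give $\Gamma=\Gamma_S$. For spheroidal modes, $\zeta=-i\Gamma$ is a zero of one of the limits of section \ref{s:loc}. For $l=0$, and in cases (i) and (iii), we have already seen that such a zero has $\Gamma\in\Sigma$.

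In case (ii) we take the imaginary part of (\ref{graz}). The quantity ${\rm Im}\tan A$ has the sign of ${\rm Im}\,A=\tau_S(\Gamma_S-\Gamma)$, and its modulus is at most $\coth|{\rm Im}\,A|$. So $\Gamma\in I$ and $d_P\tanh(\tau_0d_S)\le k_c$, where $\tau_0=\sqrt{1-c^2}$. On the other hand, dividing (\ref{gap}) by $\tau_P$ and letting $b\to c$ gives
\begin{equation}
d_P\tanh(\tau_0d_S)\ge k_c\qquad\mbox{on }J . \label{edge}
\end{equation}
This is strict on $J^\circ$, by concavity as before. So again $\Gamma\in\Sigma$.

Only case (iv) is left. We conclude that {\it every finite limit of decay rates lies in $\Sigma$, except that sequences with $l/\Omega\to b_R$ have $\Gamma\to\Gamma_R$}. If $l/\Omega\to0$, the only limits are $\Gamma_S$ and $\Gamma_P$. This last case includes the monopole and quadrupole overtones, which are the modes that couple to GWs.

\subsection{The critical contrast}

Let $\Delta_*$ be the infimum of $d_S+d_P$ over all pairs of positive numbers satisfying (\ref{gap}). It is positive and depends only on $c$. Since the left side of (\ref{gap}) increases with $d_S$ and $d_P$, there is a gap if $|\Delta|>\Delta_*$, and none if $|\Delta|<\Delta_*$.

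Suppose that $r$ vanishes for some $b\in(0,c)$, so that the surface converts one kind of wave completely into the other. Then $k=1$ there, (\ref{gap}) cannot hold, and $\Delta_*=\infty$.

Suppose instead that $r$ does not vanish. Then $g_2<g_1$ on $(0,c)$, which forces $c^2<1/2$. So $k=g_2/g_1$ is continuous on $[0,c]$, and $k\le k_0\min(1,\tau_P/\tau_1)$ for some constants $k_0<1$ and $\tau_1>0$. For $d_S=d_P=d$, concavity of $\tanh$ gives
\begin{equation}
T_ST_P\ge\tanh(\tau_0d)\,\tanh(\tau_1d)\,\min(1,\tau_P/\tau_1).
\end{equation}
This exceeds $k$ when $d$ is large, so $\Delta_*$ is finite.

By Appendix \ref{aA}, $r$ has a zero exactly when Rayleigh's cubic (\ref{cubic}) has three real roots. It is classical that this happens for $\nu\le\nu_0=0.263\ldots$ \cite{Ma}. Therefore {\it a gap opens at large contrast if and only if $\nu>\nu_0$}.

The value of $\Delta_*$ is bounded below by the minimum of $d_S+d_P$ under the single condition (\ref{edge}). Appendix \ref{aB} calculates this minimum, and shows that the minimising pair satisfies all of (\ref{gap}) when $c^2\le2/7$. Thus {\it for $\nu\ge3/10$,}
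\begin{equation}
\Delta_*=\frac{2c}{(1-2c^2)^2}
+\frac1{\sqrt{1-c^2}}\,{\rm arccosh}\,\frac1{1-2c^2} . \label{crit}
\end{equation}
For $\nu=1/3$ this is $4+(2/\sqrt3)\log(2+\sqrt3)\simeq5.52$.

\section{Small internal friction}\label{s:weak}

We now turn to the regime studied in \cite{LO}. At a simple root $x=\omega$, $y=c\,\omega$ of the frictionless equation, define
\begin{equation}
p=\frac{c\,\partial_yD_l}{\partial_xD_l+c\,\partial_yD_l}. \label{p}
\end{equation}
Implicit differentiation gives the well known first order rate \cite{DT,WW}
\begin{equation}
\Gamma=(1-p)\,\Gamma_S+p\,\Gamma_P , \label{first}
\end{equation}
for any mode and any constituent equation. The factor $f$ of \cite{LO} is $\Gamma/\Gamma_S=1+p\,\Delta/\Gamma_S$, so its fluctuations are those of $p$.

To find their law we apply section \ref{s:loc} with $a_S=a_P=0$. The convergence there holds in the two variables $\xi$ and $\eta$. At a simple zero of the limit we therefore have $p\to\partial_\eta{\cal D}/(\partial_\xi{\cal D}+\partial_\eta{\cal D})$. For $c<b<1$ this is zero.

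For $b<c$ with $0<|r|<1$, the zeros are real. By (\ref{mixed}) they lie on the curve $(\cos B,\sin B)\propto(g_2\sin A,\,g_1\cos A)$. On this curve $\partial_A{\cal D}\neq0$, and
\begin{equation}
u\equiv\frac{\partial_B{\cal D}}{\partial_A{\cal D}}
=\frac{g_1}{g_2}\cos^2A+\frac{g_2}{g_1}\sin^2A\ ,\qquad
p=\frac{\tau_Pu}{\tau_S+\tau_Pu}. \label{u}
\end{equation}
Since $u>0$, the zeros in $\zeta$ are simple, and $\sum\chi(\zeta)F(p)$ is a continuous function of the phases. Its average is given by the flux of the uniform motion $(\tau_S,\tau_P)$ through the curve, as in the theory of quantum graphs \cite{BG0}. The torus of phases has area $\pi^2$, and $dB/dA=-1/u$ along the curve. The mean number of zeros per unit frequency in $dA$ is thus
\begin{equation}
\left(\tau_P+\frac{\tau_S}{u}\right)\frac{dA}{\pi^2}=\frac{\tau_P}{p}\,\frac{dA}{\pi^2}\ ,
\qquad 0\le A<\pi .
\end{equation}
By (\ref{u}), $u$ ranges over $[k,1/k]$, and $p$ ranges between
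\begin{equation}
p_-=\frac{k\tau_P}{\tau_S+k\tau_P}\qquad\mbox{and}\qquad
p_+=\frac{\tau_P}{k\tau_S+\tau_P}.
\end{equation}
Under these changes of variable, $dA/\pi$ becomes
\begin{equation}
\frac{du}{\pi\sqrt{(u-k)(k^{-1}-u)}}
=\frac{\sqrt{(1-p_-)(1-p_+)}\;dp}{\pi(1-p)\sqrt{(p-p_-)(p_+-p)}} .
\end{equation}
We note also that $\tau_P^2(1-p_-)(1-p_+)=\tau_S^2\,p_-p_+$.

The argument of section \ref{s:sum} now applies with $F(p)$ in place of $F(\Gamma)$. Multiple roots, where $p$ is undefined, number $o(\Lambda^3)$, because the limiting zeros are simple for almost every $b$. We omit them. The modes below $\epsilon\Lambda$ number $O(\epsilon^3\Lambda^3)$, so $G$ may be replaced by a sharp cutoff. The outcome is that {\it for every bounded continuous $F$,}
\begin{equation}
\lim_{\Lambda\to\infty}\frac1{\Lambda^3}\sum_{{\rm spheroidal},\ 0<\omega<\Lambda}F(p)
=\frac2{9\pi}\left[(1-c^2)^{3/2}F(0)+\int_0^1F(p)\,\varrho(p)\,dp\right],
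\end{equation}
{\it where}
\begin{equation}
\varrho(p)=\frac3{\pi p(1-p)}\int
\sqrt{\frac{p_-p_+}{(p-p_-)(p_+-p)}}\;\tau_S\,b\,db \label{rho}
\end{equation}
{\it and the integral is over those $b\in(0,c)$ for which $p_-<p<p_+$.}

As $b\to0$ we have $p_-\to0$ and $p_+\to1$. So $\varrho>0$ on all of $(0,1)$, and first order theory never produces a gap.

\section{Specific models}\label{s:mod}

In this section we restore ordinary units, and use the material parameters defined in \cite{LO}.

\subsection{Kelvin--Voigt model}

Here $\tilde\mu=\mu-i\omega\mu'$ and $\tilde\lambda=\lambda-i\omega\lambda'$. Let the viscosities tend to zero with $h=\lambda/\mu$ and $h'=\lambda'/\mu'$ fixed, and take $\Lambda^2=\mu R/(\mu'v_S)$. Expanding the square roots gives (\ref{hyp}), with an error $O(1/\Lambda)$ and
\begin{equation}
\Gamma_S=\frac{\mu'\Omega^2}{2\mu}\ ,\qquad \Delta=\frac{h'-h}{h+2}\,\Gamma_S .
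\end{equation}
The contrast grows with frequency. If $\nu>\nu_0$ and $h'\ne h$, the limiting cloud of points $(\Omega,Q)$ divides into two branches above the frequency
\begin{equation}
\Omega_*=\left[\frac{2\mu\,(h+2)}{\mu'\,|h'-h|}\,\frac{v_S}{R}\,\Delta_*\right]^{1/2}.
\end{equation}

\subsection{Maxwell model}

With $\gamma=-i\omega$ and $\kappa=\lambda+2\mu/3$, the shear and bulk moduli are
\[
\tilde\mu=\frac{\mu\gamma}{\gamma+\beta}\ ,\qquad
\tilde\kappa=\frac{\kappa\gamma}{\gamma+3\alpha+\beta}.
\]
Assumption (\ref{hyp}) now holds for a {\it fixed} material, with the constant rates
\begin{equation}
\Gamma_S=\beta/2\ ,\qquad \Delta=(3-4c^2)\,\alpha/2 .
\end{equation}
All modes with large $|\omega|$ have bounded $\Gamma$ (Appendix \ref{aA}). Fix a large frequency $\Omega_1$, and consider all modes between $\Omega_1$ and an upper cutoff which tends to infinity. By (\ref{main}), the fraction of them with decay rate below any given $\Gamma\ne\Gamma_S$ tends to ${\cal N}(\Gamma)/(2+c^3)$.

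For $\nu=1/3$ there is a gap once $\alpha R/v_S$ exceeds $5.52\ldots$. Formula (\ref{first}) would place a positive fraction of the spectrum inside it. The condition $\alpha,\beta\ll\Omega$ used in \cite{LO} is therefore not enough to justify first order theory on the high overtones, although their quality factors tend to infinity.

\subsection{Other models}

Suppose that $\tilde\mu$ and $\tilde\kappa$ are each a positive constant times a real rational function of the form
\begin{equation}
\frac{\gamma^N+u_1\gamma^{N-1}+\cdots}{\gamma^N+v_1\gamma^{N-1}+\cdots}.
\end{equation}
This covers the Standard Linear Model and every generalised mechanical model with finite instantaneous moduli. We take those moduli as the reference solid. Let $\Gamma_S$ and $\Gamma_\kappa$ be the values of $(v_1-u_1)/2$ for $\tilde\mu$ and $\tilde\kappa$. Then (\ref{hyp}) holds with
\begin{equation}
\Delta=(1-4c^2/3)(\Gamma_\kappa-\Gamma_S),
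\end{equation}
and the decay rates are distributed as for a Maxwell solid with these values of $\Gamma_S$ and $\Delta$. Constant loss angles of order $1/\Lambda$ also satisfy (\ref{hyp}), with $a_S$ and $a_P$ proportional to $s$.

\section{Conclusions}\label{s:con}

The scatter of the spheroidal quality factors obeys an explicit law. It is (\ref{rho}) to first order in the friction, which is the case appropriate to a metallic antenna, and (\ref{law}) when the decay time is comparable with the time a wave takes to cross the sphere. The constituent equation enters only through $\Gamma_S$ and $\Gamma_P$. Both can in principle be read from a histogram of decay rates, as its sharp peak and its opposite end, and their frequency dependence discriminates between models. At large contrast the distribution splits into two bands, unless there is an angle at which the surface converts one wave completely into the other.

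These results are asymptotic, and we have not estimated the rate of convergence. The lowest modes of a detector must still be calculated one by one, from (\ref{sph}) or (\ref{first}). We have not treated $\nu=0$, nor regimes in which $\Gamma R/v_S$ grows without bound, such as the overdamped modes of a Kelvin--Voigt solid.

\appendix

\section{}\label{aA}

{\it Energy identity.} Let ${\bf s}$ be the displacement of a mode, $s'_{ij}$ its trace free strain, and $\|\cdot\|$ the $L^2$ norm on the sphere. Integration by parts gives
\begin{equation}
\omega^2\|{\bf s}\|^2=\tilde\kappa(\omega)\,\|\nabla\cdot{\bf s}\|^2
+2\tilde\mu(\omega)\,\|s'_{ij}\|^2 . \label{energy}
\end{equation}
Under (\ref{hyp}) both moduli tend to positive constants. The real part of (\ref{energy}) and Korn's inequality then give $\|\nabla{\bf s}\|\le{\rm const}\cdot\Omega\,\|{\bf s}\|$. The Cartesian components of a multipole $l$ contain only harmonics of degree at least $l-1$, so $\|\nabla{\bf s}\|^2\ge l(l-1)\|{\bf s}\|^2$. Hence $l/\Omega$ is bounded.

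If the moduli are positive constants times $1+O(1/\omega)$ for all large complex $\omega$, then (\ref{energy}) shows that $\omega^2$ is a positive number times $1+O(1/\omega)$. So $\Gamma$ is bounded when $|\omega|$ is large.

{\it Evanescent waves.} Near the origin $\psi$ is a positive multiple of $z^{l+1}$ to leading order. By (\ref{ode}) it stays positive, convex and increasing on $(0,\sqrt L\,]$. If $b>c$, the limit $f_P$ is therefore nonnegative and nondecreasing on the whole real line. This excludes the decreasing exponential in (\ref{lim}). The same applies to $f_S$ if $b>1$.

{\it Toroidal roots.} The zeros of $\psi$ are real. If $z_j$ are the positive ones, the product formula for Bessel functions gives
\begin{equation}
U(z)\equiv\frac{z\psi'(z)}{\psi(z)}=l+1-\sum_j\frac{2z^2}{z_j^2-z^2}. \label{U}
\end{equation}
Equation (\ref{tor}) reads $U(x)=2$. By (\ref{U}), $U(x)$ is real only when $x^2$ is real, and $U'<0$ on the positive axis. Consecutive poles are at least $\pi$ apart, by Sturm's comparison theorem. The properties used in section \ref{s:loc} follow. They carry over from $x$ to $\omega$, because (\ref{hyp}) and Cauchy's estimate give $dx/d\omega\to1$.

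{\it The case $b>1$.} Put $n=l+1/2$. For $|z|\le\sqrt L$, equation (\ref{U}) gives
\[
|U(z)-l-1|\le l+1-U(|z|)\le l+1 .
\]
So $U(nu)/n$ is bounded on compact subsets of the disc $|u|<1$ as $l\to\infty$. For real $u\in(0,1)$ it tends to $\sqrt{1-u^2}$, by the result on evanescent waves. By Vitali's theorem it does so throughout the disc. Hence, with all derivatives and locally uniformly for $|u|,|v|<1$,
\begin{equation}
{\cal R}_l(u,v)\equiv\frac{D_l(nu,nv)}{n^4\psi(nu)\psi(nv)}\ \longrightarrow\
{\cal R}(u,v)=(1-\tfrac12u^2)^2-\sqrt{1-u^2}\sqrt{1-v^2}.
\end{equation}
With $q=u^2\in(0,1)$, ${\cal R}(u,cu)$ is a smooth positive multiple of $(1-q/2)^4-(1-q)(1-c^2q)=q\,C(q)/16$, where
\begin{equation}
C(q)=q^3-8q^2+(24-16c^2)\,q-16(1-c^2) \label{cubic}
\end{equation}
is Rayleigh's cubic. It is concave on $[0,1]$, with $C(0)<0<C(1)$. So it has exactly one root there, $q=b_R^{-2}$, and that root is simple. Taylor's formula gives
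\begin{equation}
n\,{\cal R}_l(x/n,y/n)=n\,{\cal R}_l(\Omega_0/n,c\,\Omega_0/n)
+\xi\,{\cal R}_u+c\,\eta\,{\cal R}_v+o(1),
\end{equation}
with the partial derivatives taken at $(1/b,c/b)$. The first term on the right is real. If it is unbounded, as it must be when $b\ne b_R$, we divide by it and obtain the limit $1$ along a subsequence. Otherwise a subsequence has an affine limit, whose slope in $\zeta$ is ${\cal R}_u+c{\cal R}_v\neq0$. By (\ref{line}), its zero has the decay rate
\begin{equation}
\Gamma_R=\frac{{\cal R}_u\Gamma_S+c\,{\cal R}_v\Gamma_P}{{\cal R}_u+c\,{\cal R}_v}
\qquad(b=b_R). \label{GR}
\end{equation}

{\it Zeros of $r$.} For $0<b<c$, squaring $g_1=g_2$ gives the equivalent equation $C(b^{-2})=0$. The cubic has no negative root. It has none in $[1,c^{-2}]$ either, since there $(1-q)(1-c^2q)\le0\le(1-q/2)^4$, and both sides vanish together only if $c^2=1/2$. So its other two roots, when real, exceed $c^{-2}$ and give zeros of $r$.

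\section{}\label{aB}

{\it The sign of $H$.} Let $|r|<1$. Since $H$ is odd under $(X,Y)\to(-X,-Y)$, we may take $X\ge0$. The extreme values of (\ref{H}) over $\phi$ are
\begin{equation}
H_\pm=\sinh X\left[(1+r^2)\cosh Y\pm2|r|\right]+(1-r^2)\cosh X\sinh Y .
\end{equation}
If $Y\ge0$ and $(X,Y)\ne(0,0)$, then $H_->0$. So ${\cal P}$ has no zero when $\Gamma$ lies outside the closed interval between $\Gamma_S$ and $\Gamma_P$.

If $X>0>Y$, we substitute $T_S=\tanh(X/2)$ and $T_P=\tanh(-Y/2)$, and find
\begin{align}
H_-&=E\,(kT_S-T_P)(k-T_ST_P), &
E&=\frac{2(1+|r|)^2}{(1-T_S^2)(1-T_P^2)},\nonumber\\
H_+&=E\,(T_S-kT_P)(1-kT_ST_P).
\end{align}
If $T_ST_P>k$, then $T_P>k>kT_S$, so $H_->0$ and there is no zero. If (\ref{three}) holds, then $H_-<0<H_+$ and there is a zero.

{\it The critical contrast.} Let $c^2\le2/7$ and $\delta=1-2c^2$. Under (\ref{edge}) we have $d_S+d_P\ge d_S+k_c\coth(\tau_0d_S)$. The right side is least when $\sinh^2(\tau_0d_S)=k_c\tau_0=\delta^{-2}-1$. The minimising pair is therefore
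\begin{equation}
d_S=\tau_0^{-1}\,{\rm arccosh}(1/\delta)\ ,\qquad d_P=2c/\delta^2 , \label{pair}
\end{equation}
and its sum is (\ref{crit}).

It remains to verify (\ref{gap}) for this pair. Write $\tau=\tau_P$. Since $\tau_S\ge\tau_0$ and $\tanh t\ge t/(1+t^2/3)$,
\begin{equation}
T_ST_P\ge\frac{k_c\,\tau}{1+\tau^2d_P^2/3}.
\end{equation}
Put $m=c^{-2}-(2\tau_0^2)^{-1}$, which is positive. From $b^2=c^2-\tau^2$ we get
\begin{equation}
k\le\frac{g_2}{g_1}
=k_c\tau\,\frac{(1-\tau^2/c^2)\sqrt{1+\tau^2/\tau_0^2}}{(1+2\tau^2/\delta)^2}
\le\frac{k_c\tau\,e^{-m\tau^2}}{1+4\tau^2/\delta}
\le\frac{k_c\,\tau}{1+(m+4/\delta)\,\tau^2}.
\end{equation}
So (\ref{gap}) holds if $d_P^2/3\le m+4/\delta$, that is, if
\begin{equation}
\frac{4c^2}{3\delta^3}\le4+m\,\delta .
\end{equation}
The left side increases with $c$, and the right side decreases. At $c^2=2/7$ they are $392/81$ and $26/5$, respectively. The inequality thus holds for all $c^2\le2/7$.

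\end{document}
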